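\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\title{Chow stability of nodal canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 14L24, 14H10, 14H51.}

\begin{document}

\begin{abstract}
Let $X$ be a stable curve of genus $g\geq 3$ with globally generated dualizing sheaf. We determine when its canonical model is Chow semistable and when it is Chow stable. The answer depends on the subcurves that meet the rest of $X$ in at most three points, and is not determined by the dual graph. As an application, the Cornalba--Harris--Xiao inequality holds for every family of stable curves with at least one $4$-connected fibre.
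\end{abstract}

\maketitle

\section{Introduction}

The canonical model of a smooth curve of genus $g\geq 3$ is Chow semistable, and it is Chow stable unless the curve is hyperelliptic. This follows from Clifford's theorem and Mumford's theory of linear stability \cite[\S 4]{Mum}. The GIT quotient of the Chow variety of canonical curves is therefore a projective birational model of $\overline M_g$. A basic problem about this model is to decide which singular curves are semistable; see \cite{Mor,FS} for background.

We solve this problem for Deligne--Mumford stable curves of every genus. If a stable curve $X$ has no separating nodes, then $\omega_X$ is globally generated, and pushing $[X]$ forward gives the \emph{canonical cycle} of $X$, of degree $2g-2$ in $\PP^{g-1}$. Mumford's argument does not extend to reducible curves. A linear system of differentials can vanish on entire components, and it can have large dimension and no moving part.

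\subsection{Results}

A stable curve $X$ is \emph{$n$-connected} if every proper subcurve meets its complement in at least $n$ points. Let $X$ be $3$-connected. A \emph{triborough} is a subcurve $Z$ of positive arithmetic genus that meets its complement in exactly three points, its \emph{attaching points}. It is \emph{minimal} if it contains no other triborough. We call $Z$ \emph{hyperelliptic} if it is minimal and $h^0(Z,\cO_Z(p+q))\geq 2$ for two distinct attaching points $p,q$. Such a $Z$ is a double cover of $\PP^1$ on which $p$ and $q$ are conjugate, up to one rational component carrying the third attaching point (see the proof of Lemma~\ref{lma:hyperelliptic}).

\begin{thm}\label{thm:main}
Let $X$ be a stable curve of genus $g\geq 3$ without separating nodes. The canonical cycle of $X$ is Chow semistable if and only if
\begin{enumerate}
\item $X$ is $3$-connected;
\item every triborough $Z\subset X$ satisfies $4g(Z)\geq g$; and
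\item every hyperelliptic triborough $Z\subset X$ satisfies $2g(Z)+2\geq g$.
\end{enumerate}
It is Chow stable if and only if, in addition, the inequalities in \textup{(2)} and \textup{(3)} are strict and $\omega_X$ is very ample.
\end{thm}

For a $3$-connected curve, $\omega_X$ is very ample unless $X$ is \emph{honestly hyperelliptic}, that is, a finite double cover of $\PP^1$ \cite[Theorem 3.6]{CFHR}. We single out two cases of the theorem. A \emph{graph curve} is a stable curve whose components are all smooth and rational and contain exactly three nodes.

\begin{cor}\label{cor:cases}
The canonical cycle of a $4$-connected stable curve is Chow semistable, and it is Chow stable unless the curve is honestly hyperelliptic. The canonical cycle of a $3$-connected graph curve is Chow semistable \textup{(}stable\textup{)} if and only if all its triboroughs have genus at least \textup{(}greater than\textup{)} $g/4$.
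\end{cor}

The slope inequality of Cornalba--Harris \cite{CH} and Xiao \cite{Xiao} concerns families with smooth general fibre. Theorem~\ref{thm:main} extends it to families contained in the boundary of $\overline M_g$.

\begin{cor}\label{cor:slope}
Let $\mathcal X\to B$ be a family of stable curves of genus $g\geq 3$ over a smooth connected projective curve. Suppose that one fibre satisfies \textup{(1)--(3)}, for example that it is $4$-connected. Then the Hodge class $\lambda$ and the boundary class $\delta$ satisfy
\[(8g+4)\deg_B\lambda\geq g\deg_B\delta.\]
\end{cor}

To prove the theorem, we bound the Chow weight of a filtration of $H^0(X,\omega_X)$ from below by an integral over the members of the filtration. Clifford's inequality for nodal curves bounds the integrand up to a small deficit. Convexity of the Newton polygons at the base points pays for this deficit, except when equality holds in Clifford's inequality on a triborough of small genus. There we borrow from earlier members of the filtration, for which the inequality is strict. Hyperelliptic triboroughs are the only obstruction to doing so.

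We consider only stable curves. The Chow quotient also parametrizes cycles with worse singularities, and we do not classify those.

\subsection{Previous results}

In genus three, the problem is the classical one for plane quartics. In genus four, the Chow quotient was described by Casalaina-Martin, Jensen and Laza \cite{CJL}. For arbitrary genus, Alper, Fedorchuk and Smyth \cite{AFS13} proved Hilbert semistability of certain singular canonical curves with a $\mathbb G_m$-action, and hence of the general canonical curve. We know of no earlier classification of the nodal case for general $g$.

In large degree, semistability of nodal curves is governed by Gieseker's basic inequality for subcurves \cite{Gie,Cap}; the range $d>2(2g-2)$ is studied in \cite{BFMV}. Closest to our method is the work of Li and Wang \cite{LW}, who verify the Hilbert--Mumford criterion in large degree by estimating Newton polygons. Conditions (1) and (2) come from the same filtrations as the basic inequality. Condition (3) shows that these filtrations do not suffice in degree $2g-2$.

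Clifford inequalities for reducible curves are due to Franciosi and Tenni \cite{FT} and to Christ \cite{Chr}. The inequality $\eps\geq0$ in Lemma~\ref{lma:clifford} is a special case of \cite[Theorem 1.1]{Chr}. We include a direct proof because we also need to compare two cases of equality. Finally, hyperelliptic triboroughs of genus $h$ occur in \cite{AFS16} as the stable limits associated with the singularity $D_{2h+2}$.

\subsection{Structure of the paper}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:criterion} recalls the numerical criterion and proves two estimates for Newton polygons. Section~\ref{sec:triboroughs} collects what we need about triboroughs and base divisors. In Section~\ref{sec:unstable} we show that the conditions of Theorem~\ref{thm:main} are necessary. In Section~\ref{sec:proof} we show that they are sufficient and deduce the corollaries.

\section{Notation and conventions}\label{sec:notation}

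The ground field is algebraically closed of characteristic zero, and genus means arithmetic genus. Throughout, $X$ is a stable curve of genus $g\geq3$ without separating nodes, with irreducible components $X_v$. For a subcurve $Z$, let $k(Z)$ be the number of nodes joining $Z$ to its complement, and put $d(Z)=\deg\omega_X|_Z>0$ and $d_v=d(X_v)$. If $Z$ is connected, then $d(Z)=2g(Z)-2+k(Z)$. Extension by zero identifies $H^0(Z,\omega_Z)$ with a subspace of $H^0(X,\omega_X)$.

Unless we speak of a node, a \emph{point} of $X$ or of a subcurve means a point of the normalization of $X$ lying on one of its components. It is either \emph{smooth} or a \emph{branch} of a node of $X$. Attaching points of a triborough $Z$ are regarded as branches lying on $Z$.

We use that the dualizing sheaf of a connected nodal curve of positive genus without separating nodes is globally generated. On the other hand, by the residue theorem, every section of the dualizing sheaf vanishes at every separating node.

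\section{The numerical criterion}\label{sec:criterion}

A \emph{filtration} $F$ is a decreasing family of subspaces $F^u\subset F^0=H^0(X,\omega_X)$, for real $u\geq0$, which is constant on each interval $(i,i+1]$ with $i\in\mathbb Z_{\geq0}$, vanishes for large $u$, and satisfies $0\neq F^1\neq F^0$. Let $U$ be the largest $u$ with $F^u\neq0$. Let $u_v$ be the largest $u$ such that $F^u$ does not vanish identically on $X_v$.

For a point $p$ of $X_v$, let $y_p(u)$ be the least order of vanishing at $p$ of an element of $F^u$, viewed as a section of the pull-back of $\omega_X$. Thus $y_p(0)=0$, and $y_p(u)=\infty$ for $u>u_v$. On $[0,u_v]$ the function $y_p$ is nondecreasing with at most $g-1$ jumps, and it is zero for all but finitely many $p$. Let $\varphi_p$ be the greatest convex function on $[0,u_v]$ with $\varphi_p\leq y_p$. Set
\[
\vol(F)=\sum_v\int_0^{u_v}\Big(d_v-\sum_{p\in X_v}\varphi_p(u)\Big)du,\qquad
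\mu(F)=\vol(F)-\Big(2-\frac2g\Big)\int_0^U\dim F^u\,du.
\]
The following is Mumford's criterion, written in terms of Newton polygons; compare \cite{LW}.

\begin{prop}\label{prop:criterion}
The canonical cycle of $X$ is Chow semistable \textup{(}stable\textup{)} if and only if $\mu(F)\geq0$ \textup{(}$\mu(F)>0$\textup{)} for all filtrations $F$.
\end{prop}

\begin{proof}
Choose a basis $s_1,\dots,s_g$ adapted to $F$, and put $\rho_i=U-\max\{u: s_i\in F^u\}$. Up to scalars, every nonscalar one-parameter subgroup is given by such a basis and weights. Let $I$ be the ideal on $X\times\mathbb A^1$ generated by the $t^{\rho_i}s_i$. By \cite[Theorem 2.9]{Mum}, semistability means that the multiplicity of $I$ with respect to $\omega_X$ always satisfies
\[e(I)\leq\frac{2(2g-2)}{g}\sum_i\rho_i,\]
and stability means that the inequality is always strict.

The multiplicity is additive in the cycle and may be computed on the normalization. Over $X_v$ we have $I=t^{U-u_v}I_v$, where $I_v$ has finite cosupport. If $z$ is a local coordinate at $p$, then $I_v$ is a monomial ideal in $z,t$ near $(p,0)$. Its multiplicity there is twice the area under its Newton polygon, and this area is $\int_0^{u_v}\varphi_p$. Hence
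\[\frac{e(I)}2=\sum_v\Big((U-u_v)d_v+\sum_{p\in X_v}\int_0^{u_v}\varphi_p\Big)=(2g-2)U-\vol(F).\]
Since $\sum\rho_i=gU-\int_0^U\dim F^u\,du$, the claim follows.
\end{proof}

The first part of the next lemma is a form of Mumford's estimate in \cite[\S4]{Mum}.

\begin{lma}\label{lma:polygon}
Let $y\colon[0,a]\to\mathbb Z$ be a nondecreasing, left continuous step function with $y(0)=0$ and $y(a)=Y$. Let $\varphi$ be its greatest convex minorant.
\begin{enumerate}
\item If $y$ has $N$ jumps, then $\int\varphi\leq\frac N{N+1}\int y$.
\item Let $\gamma\colon\{0,\dots,Y\}\to\mathbb R$ satisfy $\gamma(0)=0$ and
\[\gamma(t)-\gamma(t-1)\leq1,\qquad \gamma(1)+\dots+\gamma(t)\leq t/2\qquad(1\leq t\leq Y).\]
Then $\int\varphi\leq\int\big(y-\gamma(y)\big)$.
\end{enumerate}
\end{lma}

\begin{proof}
For $s\geq0$, let $\ell(s)$ be the length of $\{\varphi>s\}$. Then $\ell$ is convex and nonincreasing, $\ell(Y)=0$ and $\int\varphi=\int_0^Y\ell$. The set $\{y>s\}$ has length at least $\ell(s)$.

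(1) Let $0=y_0<\dots<y_N$ be the values of $y$. Put $\Delta_i=y_i-y_{i-1}$ and $\sigma_i=\ell(y_{i-1})-\ell(y_i)$. Then
\[\int y\geq S:=\sum_i\Delta_i\ell(y_{i-1})=\sum_{i\leq l}\Delta_i\sigma_l,\qquad \int\varphi\leq S-\frac12\sum_i\Delta_i\sigma_i,\]
the second inequality by the trapezoid rule. For $i<l$, convexity gives $\Delta_i\sigma_l\leq\Delta_l\sigma_i$, so
\[\Delta_i\sigma_l\leq\sqrt{\Delta_i\sigma_i\Delta_l\sigma_l}\leq\tfrac12(\Delta_i\sigma_i+\Delta_l\sigma_l).\]
Summing gives $S\leq\frac{N+1}2\sum\Delta_i\sigma_i$, and hence $\int\varphi\leq\frac N{N+1}S$.

(2) Now put $\sigma_t=\ell(t-1)-\ell(t)$. This sequence is nonnegative and nonincreasing. Since the increments of $t-\gamma(t)$ are nonnegative,
\[\int\big(y-\gamma(y)\big)\geq\sum_{t=1}^Y\big(1-\gamma(t)+\gamma(t-1)\big)\ell(t-1)=\sum_{t=1}^Y\big(t-\gamma(t)\big)\sigma_t.\]
The trapezoid rule gives $\int\varphi\leq\sum(t-\frac12)\sigma_t$. The difference $\sum(\frac12-\gamma(t))\sigma_t$ is nonnegative by summation by parts.
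\end{proof}

\section{Triboroughs and base divisors}\label{sec:triboroughs}

\subsection{Triboroughs}

In this subsection $X$ is $3$-connected. A triborough $Z$ is then connected and has no separating nodes, since otherwise some part of it would meet its complement in $X$ in at most two points. We have $d(Z)=2g(Z)+1$. In particular, a triborough contained in $Z$ has genus at most $g(Z)$.

\begin{lma}\label{lma:uncross}
Let $T,T'$ be triboroughs with $d(T),d(T')\leq g-1$, neither contained in the other. Then they have no common component.
\end{lma}

\begin{proof}
Regard subcurves as sets of components, and suppose $T\cap T'\neq\emptyset$. Counting nodes gives
\[k(T\setminus T')+k(T'\setminus T)\leq6,\qquad k(T\cap T')+k(T\cup T')\leq6.\]
By the first inequality, $k(T\setminus T')=3$. As $k(T)\equiv k(T\cap T')+k(T\setminus T')\pmod 2$, the number $k(T\cap T')$ is even, hence at least $4$. The second inequality now forces $T\cup T'=X$. This gives $d(T)+d(T')>2g-2$, a contradiction.
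\end{proof}

\begin{lma}\label{lma:hyperelliptic}
Let $Z$ be a hyperelliptic triborough of genus $h$, with attaching points $p,q,r$ and $h^0(\cO_Z(p+q))\geq2$. For every $X_v\subset Z$, the divisor $h(p+q)+r$ has degree $d_v$ on $X_v$.
\end{lma}

\begin{proof}
Choose a nonconstant $f\in H^0(\cO_Z(p+q))$, and let $Z_0$ be the union of the components on which $f$ is nonconstant. Then $f\colon Z_0\to\PP^1$ is finite of degree at most two. If $Z_0=Z$, the degree is two because $h\geq1$.

Otherwise, let $W$ be a connected component of the closure of $Z\setminus Z_0$. It meets $Z_0$ in at least two points, which lie in one fibre of $f$. Hence $f$ has degree two, with poles $p,q\in Z_0$, and $W\cap Z_0$ is a full fibre. As $X$ is $3$-connected, $r\in W$, so $W$ is unique. By minimality it has genus zero. Then $d(W)=1$, so $W$ is irreducible and the claim holds on $W$.

In both cases $\omega_Z$ has degree $2h-2$ on $Z_0$. Either $Z_0$ is irreducible, or it consists of two smooth rational curves, one containing $p$ and the other $q$. In the latter case they contain equally many nodes of $Z$, so $\omega_Z$ has degree $h-1$ on each. The claim follows from $\omega_X|_Z=\omega_Z(p+q+r)$.
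\end{proof}

\subsection{The excess in Clifford's inequality}

Let $C$ be a connected nodal curve of genus $h$. We call $V\subset H^0(C,\omega_C)$ \emph{admissible} if its base locus is finite and contains no node. If $D$ is its base divisor, we define the \emph{excess}
\[\eps(V)=2h-2\dim V-\deg D.\]
It has the same parity as $\deg D$.

\begin{lma}\label{lma:clifford}
Let $V$ be admissible with base divisor $D$.
\begin{enumerate}
\item We have $\eps(V)\geq0$. If $\eps(V)=0$, then $V=H^0(\omega_C(-D))$.
\item Let $V'$ be admissible with base divisor $D'$. If $\eps(V)=\eps(V')=0$ and $D=D'+p+q$, then $h^0(\cO_C(p+q))\geq2$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $E$ be an effective divisor on the smooth locus of $C$, with tautological section $\sigma$. Regard $V$ as a base point free space of sections of $\omega_C(-D)$, and choose $s\in V$ with finitely many zeros, none of them on $E$. If $sa=\sigma w$ with $a\in H^0(\cO_C(E))$ and $w\in V$, then $a/\sigma=w/s$ is regular, hence constant. So the spaces $sH^0(\cO_C(E))$ and $\sigma V$ meet in a line, and
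\begin{equation}\label{eq:product}
h^0(\omega_C(E-D))\geq h^0(\cO_C(E))+\dim V-1.
\end{equation}
By Riemann--Roch, $h^0(\cO_C(D))\geq\dim V+\deg D-h+1$. Taking $E=D$ in \eqref{eq:product} gives $\eps(V)\geq0$. Applying this to $H^0(\omega_C(-D))$, which is admissible with base divisor $D$, completes the proof of (1).

For (2), write $\deg D'=2n$. Then $h^0(\cO_C(D'))\geq n+1$ and $\dim V=h-n-1$. Taking $E=D'$ gives $h^0(\omega_C(-p-q))\geq h-1$, and Riemann--Roch gives the claim.
\end{proof}

\begin{lma}\label{lma:parity}
Let $V$ be admissible with base divisor $D$. Let $T_1,\dots,T_n\subset C$ be connected subcurves, no two with a common component, each meeting its complement in $C$ in exactly two nodes. If $D$ has odd degree on every $T_i$, then $\eps(V)\geq n$.
\end{lma}

\begin{proof}
We use induction on $n$, the case $n=0$ being Lemma~\ref{lma:clifford}. As $V$ is admissible, $C$ has no separating nodes, so the complement of $T_1$ is connected. Gluing together the two attaching points on $T_1$, and likewise on its complement, gives connected curves $C_1,C_2$ with $g(C_1)+g(C_2)=h+1$.

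By the residue theorem, $V$ restricts to admissible spaces $V_i\subset H^0(\omega_{C_i})$. The residues at an attaching node impose a nontrivial linear condition on $V\subset V_1\oplus V_2$. Hence $\dim V\leq\dim V_1+\dim V_2-1$, and
\[\eps(V)\geq\eps(V_1)+\eps(V_2).\]
Here $\eps(V_1)$ is odd, so it is at least one. If $n=2$ and $C=T_1\cup T_2$, the same holds for $\eps(V_2)$. Otherwise $T_2,\dots,T_n$ satisfy the hypotheses in $C_2$, and induction applies.
\end{proof}

\section{Destabilizing filtrations}\label{sec:unstable}

\begin{prop}\label{prop:necessary}
The conditions in Theorem~\ref{thm:main} are necessary.
\end{prop}

\begin{proof}
Let $Z\subsetneq X$ be connected of genus $h\geq1$ and without separating nodes. Put $F^u=H^0(\omega_Z)$ for $0<u\leq1$, and $F^u=0$ for $u>1$. Then $u_v=1$ on $Z$ and $u_v=0$ elsewhere. At each of the $k(Z)$ attaching points, $\varphi_p(u)\geq u$. Therefore
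\begin{equation}\label{eq:basic}
\mu(F)\leq 2h-2+\frac{k(Z)}2-\Big(2-\frac2g\Big)h=\frac{k(Z)}2-2+\frac{2h}g.
\end{equation}

If $X$ is not $3$-connected, choose $Z$ with $k(Z)=2$ and $d(Z)$ as small as possible. Then $Z$ is connected without separating nodes, and $0<2h=d(Z)\leq g-1$. So \eqref{eq:basic} is negative. If $X$ is $3$-connected and $Z$ is a triborough, the right side of \eqref{eq:basic} is $(4h-g)/2g$. This proves the necessity of (1) and (2), and of strictness in (2) for stability.

Now let $Z,p,q,r$ be as in Lemma~\ref{lma:hyperelliptic}. For integers $0\leq t<h$ put
\[F^u=H^0\big(\omega_Z(-t(p+q))\big)\qquad(t<u\leq t+1),\]
and let $F^u=0$ for $u>h$. Since $h^0(\cO_Z(t(p+q)))\geq t+1$, this space has dimension at least $h-t$. Wherever they are defined, $\varphi_p(u),\varphi_q(u)\geq u$ and $\varphi_r(u)\geq u/h$. By Lemma~\ref{lma:hyperelliptic}, the integrand of $\vol(F)$ on $X_v\subset Z$ is at most $d_v(1-u/h)$, which is nonnegative on $[0,h]$. Hence
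\[\mu(F)\leq\frac{h(2h+1)}2-\Big(2-\frac2g\Big)\frac{h(h+1)}2=\frac{h(2h+2-g)}{2g}.\]
This proves the necessity of (3), and of strictness in (3) for stability.

Finally, if $X$ is $3$-connected and $\omega_X$ is not very ample, then $X$ is honestly hyperelliptic. Its canonical cycle is twice a rational normal curve. It has infinite stabilizer, so it is not stable.
\end{proof}

\begin{ex}
Join smooth curves of genus two and three at three points, so that $g=7$. Conditions (1) and (2) hold. If two of the attaching points on the curve of genus two are conjugate, then (3) fails and the canonical model is Chow unstable. For every other choice, Theorem~\ref{thm:main} shows that it is Chow stable.
\end{ex}

\section{The stability theorem}\label{sec:proof}

We treat semistability and stability together. In the \emph{semistable case}, we assume (1)--(3) and call a triborough $Z$ \emph{small} if $2g(Z)+2<g$. In the \emph{stable case}, we assume all the conditions for stability and call $Z$ \emph{small} if $2g(Z)+2\leq g$. In both cases, a small triborough is not hyperelliptic and has $d(Z)\leq g-1$, and every triborough contained in it is small.

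Fix a filtration $F$. A \emph{level} is a number $u\in(0,U]$.

\subsection{The pieces at a level}

At level $u$, a point $p$ is \emph{marked} if $y_p(u)>0$. A marked point stays marked at all later levels. The two branches of a node are either both marked or both unmarked; in the latter case the node is \emph{active}. By the residue theorem, no subcurve is joined to its complement by exactly one active node.

Normalize $X$ at the inactive nodes and discard the components on which $F^u$ vanishes. The connected components of the result are the \emph{pieces} at level $u$. On a piece $C$, the space $F^u$ restricts to an admissible space $V_C\subset H^0(\omega_C)$. Its base divisor is $D_C=\sum b_p\,p$, where $p$ runs over the marked points of $C$ and
\[b_p=b_p(u)=\begin{cases}y_p(u)&\text{if $p$ is smooth},\\ y_p(u)-1&\text{if $p$ is a branch}.\end{cases}\]
When $C$ is fixed, we write $h=g(C)$, $j=\dim V_C$ and $\eps=\eps(V_C)$. Then
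\begin{equation}\label{eq:moving}
\sum_{X_v\subset C}d_v-\sum_{p\in C}y_p(u)=2h-2-\deg D_C=2j-2+\eps.
\end{equation}

For a marked point $p\in X_v\subset C$, let $Y_p=y_p(u_v)$ and $B_p=b_p(u_v)\geq b_p$ be the final values. The space $F^{u_v}\subset F^u$ restricts to a nonzero space of sections of $\omega_C$ on this component, vanishing to order at least $B_p$ at each marked point $p$. Summing over the components of $C$ gives
\begin{equation}\label{eq:final}
\sum_{p\in C\text{ marked}}B_p\leq2h-2.
\end{equation}

A small triborough is \emph{bare} at level $u$ if its marked points are exactly its three attaching points. It is then a piece. A point $p$ is \emph{isolated} at level $u$ if it is an attaching point of a small triborough $T$ and is the only marked point of $T$. In that case $T$ is properly contained in a piece and meets the rest of that piece in two nodes. An isolated point is also isolated at every earlier level at which it is marked.

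\begin{lma}\label{lma:isolated}
\leavevmode
\begin{enumerate}
\item If all marked points of a small triborough $T$ are attaching points, then $T$ is bare or has at most one marked point. In particular, this holds at every level preceding one at which $T$ is bare.
\item A piece has at most $\eps$ isolated points with $b_p$ odd.
\end{enumerate}
\end{lma}

\begin{proof}
If $T$ is not bare, one of its attaching nodes is active, and hence at least two are. This proves (1). For (2), choose a triborough $T_p$ as in the definition for each of the points in question. None contains another, so by Lemma~\ref{lma:uncross} no two have a common component. Since $D_C$ has degree $b_p$ on $T_p$, Lemma~\ref{lma:parity} applies.
\end{proof}

\subsection{The choice of weights}

A point is \emph{special} if it is an attaching point of a small triborough that is bare at some level. For each special point $p$, let $R_p\subset\{2,\dots,Y_p\}$ consist of the numbers supplied by the following two rules.

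\medskip
\emph{Rule 1.} If $p$ is isolated at level $u$, and $b_p(u)$ is even and positive, put $y_p(u)$ into $R_p$.

\medskip
\emph{Rule 2.} Let $Z$ be a minimal small triborough, and let $I_Z$ be the interval of levels at which it is bare. Let $D_1<\dots<D_m$ be the distinct base divisors on $Z$ at the levels in $I_Z$ where $\eps(V_Z)=0$. For each $D_i\neq0$, choose one attaching point $p$ as follows, and put $1+\operatorname{mult}_pD_i$ into $R_p$.
\begin{itemize}
\item If $i=1$, choose $p$ in the support of $D_1$, if possible one that is not marked at any level before $I_Z$.
\item If $i>1$, choose $p$ with $\operatorname{mult}_p(D_i-D_{i-1})\geq2$.
\end{itemize}

The last choice is possible. Indeed, $D_i-D_{i-1}$ has positive even degree and is supported on the three attaching points. If it were reduced, Lemma~\ref{lma:clifford}(2) would show that $Z$ is hyperelliptic.

\medskip
A marked special point $p$ of a piece is \emph{raised} at level $u$ if $y_p(u)\in R_p$, and \emph{lowered} if $y_p(u)+1\in R_p$.

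\begin{lma}\label{lma:lowered}
A piece has at most $\eps$ lowered points. An isolated point with $b_p$ even is not lowered.
\end{lma}

\begin{proof}
Suppose $p$ is lowered at level $u$. If $y_p(u)+1$ comes from Rule 1, then $p$ is isolated at a later level, hence at $u$, and $b_p(u)$ is odd.

Suppose instead that it comes from the divisor $D_i$ in Rule 2. If $i>1$, then $b_p(u)$ lies strictly between the multiplicities of $p$ in $D_{i-1}$ and $D_i$. So $u\in I_Z$, and the base divisor on $Z$ at level $u$ lies strictly between $D_{i-1}$ and $D_i$. If $i=1$, then either $u\in I_Z$ and the base divisor is strictly smaller than $D_1$, or $u$ precedes $I_Z$. In the latter case, $p$ is the only point of $Z$ marked before $I_Z$, by Lemma~\ref{lma:isolated}(1). So $p$ is isolated at level $u$, and by its choice $D_1$ is a multiple of $p$. As $\deg D_1$ is even, $b_p(u)$ is odd.

Thus there are two possibilities for a lowered point $p$ on a piece $C$:
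\begin{itemize}
\item[(a)] $p$ is isolated and $b_p$ is odd;
\item[(b)] $C$ is a bare minimal triborough, $D_C$ is none of the $D_i$, and $p$ is the point chosen for the first $D_i$ exceeding $D_C$.
\end{itemize}
A bare minimal triborough has no isolated points. So in (b), $p$ is the only lowered point of $C$, and $\eps\geq1$. On every other piece only (a) occurs, and Lemma~\ref{lma:isolated}(2) applies. Both claims follow.
\end{proof}

For every point $p$ that is marked on some piece, set $\gamma_p(0)=0$, and for $1\leq t\leq Y_p$ set
\[
\gamma_p(t)=\begin{cases}
\frac12\big(1+\mathbf 1_{R_p}(t)-\mathbf 1_{R_p}(t+1)\big)&\text{if $p$ is special},\\[3pt]
t/g&\text{if $p$ is smooth and $Y_p\geq g$},\\[3pt]
\frac12+\frac{2t-Y_p-1}{2g}&\text{otherwise}.
\end{cases}
\]
In all three cases,
\begin{equation}\label{eq:local}
\int_0^{u_v}\varphi_p\leq\int_0^{u_v}\big(y_p-\gamma_p(y_p)\big).
\end{equation}
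In the second case this is Lemma~\ref{lma:polygon}(1). In the other two it is Lemma~\ref{lma:polygon}(2): the increments of $\gamma_p$ are at most one, and $\gamma_p(1)+\dots+\gamma_p(t)-t/2$ equals $-\frac12\mathbf 1_{R_p}(t+1)$ or $t(t-Y_p)/2g$, respectively.

\subsection{The inequality at each level}

\begin{prop}\label{prop:level}
Every piece $C$ at every level $u$ satisfies
\begin{equation}\label{eq:level}
\eps+\sum_{p\in C\text{ marked}}\gamma_p(y_p(u))\geq2-\frac{2j}g.
\end{equation}
In the stable case, the inequality is strict unless $C$ maps onto $X$.
\end{prop}

\begin{proof}
For a marked point put $\beta_p=g\gamma_p(y_p(u))-b_p$. Since $2j=2h-\eps-\sum b_p$, inequality \eqref{eq:level} is equivalent to
\begin{equation}\label{eq:beta}
(g-1)\eps+\sum_p\beta_p\geq2(g-h).
\end{equation}
The definition of $\gamma_p$ gives
\begin{equation}\label{eq:values}
\beta_p=\begin{cases}(g-B_p)/2&\text{for a branch that is not special},\\ \max\{0,(g-B_p-1)/2\}&\text{for a smooth point}.\end{cases}
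\end{equation}

\medskip
\emph{Step 1: $C$ has at least four marked points.}
Every marked point that is not lowered satisfies $\beta_p\geq g/2-B_p$. For special points this holds because $\gamma_p\geq\frac12$. For the others it follows from \eqref{eq:values}, since $B_p\geq1$ at smooth points. A lowered point satisfies $\beta_p\geq-B_p$, and there are at most $\eps$ of these by Lemma~\ref{lma:lowered}. Using \eqref{eq:final}, we obtain
\[(g-1)\eps+\sum_p\beta_p\geq\Big(g-1-\frac g2\Big)\eps+2g-(2h-2)>2(g-h).\]

\medskip
From now on $C$ has at most three marked points. Let $k\leq3$ be the number of marked branches. As $X$ is $3$-connected, either $k=0$ and $C=X$; or $k=2$ and $C$ is the normalization of $X$ at one node; or $k=3$ and $C$ is a triborough. In the last case $h\geq1$ because $V_C\neq0$.

\medskip
\emph{Step 2: $C$ is not a small triborough.}
Let $p$ be a marked special point of $C$, attaching a small triborough $T$ that is bare at level $u'$. If $u'\leq u$, then $C\subset T$, and $C$ would be a small triborough. So $u<u'$, and $T$ is not bare at level $u$. By Lemma~\ref{lma:isolated}(1), $p$ is isolated. Moreover $B_p\leq d(T)-1\leq g-2$. Rule 1 and Lemma~\ref{lma:lowered} now give:
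\begin{itemize}
\item if $b_p=0$, then $\beta_p=g/2\geq(g-B_p)/2$;
\item if $b_p$ is even and positive, then $\beta_p=g-b_p\geq(g-B_p)/2$;
\item if $b_p$ is odd, then $\beta_p+g-1\geq g-1-B_p\geq(g-B_p)/2$.
\end{itemize}
The last case occurs at most $\eps$ times, by Lemma~\ref{lma:isolated}(2). Together with \eqref{eq:values} and \eqref{eq:final}, this gives
\[(g-1)\eps+\sum_p\beta_p\geq\sum_{p\text{ marked branch}}\frac{g-B_p}2.\]
For $k=0$ the right side is $0=2(g-h)$. Otherwise it is at least $kg/2-(h-1)$. For $k=2$ we have $h=g-1$, and this equals $2=2(g-h)$. For $k=3$ it exceeds $2(g-h)$ by $h+1-g/2$. As $C$ is not small, this is nonnegative, and it is positive in the stable case.

\medskip
\emph{Step 3: $C$ is a small triborough.}
Then $C$ is bare and its three marked points are special. At most $\eps$ of them are lowered. If $n$ of them are raised, the left side of \eqref{eq:level} is therefore at least $(3+\eps+n)/2$. So \eqref{eq:level} holds strictly unless $\eps=n=0$, which we now assume.

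Let $Z\subset C$ be a minimal triborough. We claim that $D_C$ has no support on $Z$. If $Z=C$, this holds because Rule 2 would otherwise raise a point. Suppose $Z\neq C$, and let $p\in Z$ have $b_p>0$. All marked points of $Z$ are attaching points of $Z$, and $Z$ is not bare. So $p$ is isolated by Lemma~\ref{lma:isolated}(1), and $b_p$ is even by Lemma~\ref{lma:isolated}(2). Then $p$ is raised by Rule 1, a contradiction. This proves the claim.

By Lemma~\ref{lma:clifford}(1), it follows that $V_C=H^0(\omega_C(-D_C))\supset H^0(\omega_Z)$. Hence $j\geq g(Z)\geq g/4$, that is, $\frac32\geq2-\frac{2j}g$. In the stable case $g(Z)>g/4$, and the inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:necessary}. For sufficiency, combine \eqref{eq:local}, \eqref{eq:moving} and Proposition~\ref{prop:level}:
\[\vol(F)\geq\int_0^U\sum_C\Big(2j-2+\eps+\sum_{p\in C}\gamma_p(y_p)\Big)du\geq\Big(2-\frac2g\Big)\int_0^U\sum_C\dim V_C\,du.\]
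Since $F^u$ injects into $\bigoplus_CV_C$, we get $\mu(F)\geq0$. By Proposition~\ref{prop:criterion}, this proves semistability.

In the stable case, suppose $\mu(F)=0$. The integrands above are constant on each interval $(i,i+1]$. So by Proposition~\ref{prop:level}, at every level there is a single piece, and it maps onto $X$. In particular, $u_v=U$ for all $v$. Put $c(u)=g-\dim F^u\geq1$. Then \eqref{eq:moving} reads $\sum_py_p(u)=2c(u)-\eps(u)$. Applying Lemma~\ref{lma:polygon}(1) at every point, we get
\[\mu(F)=\Big(2-\frac2g\Big)\int_0^Uc-\sum_p\int_0^U\varphi_p\geq\Big(1-\frac1g\Big)\int_0^U\eps.\]
Equality forces $\eps=0$ at all levels, so some point is marked. It also forces every nonzero $y_p$ to have exactly $g-1$ jumps. Hence $F$ is a complete flag, and each nonzero $y_p$ jumps at every step of the flag.

The hyperplane in this flag has $\sum_py_p=2$. If its marked points are smooth, then a subscheme of length two imposes only one condition on $H^0(\omega_X)$. Otherwise they are the two branches of a node. The member of codimension two, which is nonzero since $g\geq3$, then vanishes to order at least two on both branches. So the first order neighbourhood of the node, of length three, imposes at most two conditions. Either conclusion contradicts the very ampleness of $\omega_X$.
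\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
A $4$-connected curve has no triboroughs, which gives the first claim. A graph curve has $2g-2\geq4$ components, so it is not honestly hyperelliptic. All its components have $d_v=1$, so by Lemma~\ref{lma:hyperelliptic} its hyperelliptic triboroughs have genus one. For these, conditions (2) and (3) coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slope}]
We use Bost's form of the Cornalba--Harris theorem \cite[Theorem 3.3]{Bost}. It states that if $E$ is a vector bundle on $B$, and $\mathcal Y$ is an effective $2$-cycle on $\PP(E)$ whose generic fibre is Chow semistable of degree $d$, then
\[c_1(\cO(1))^2\cdot\mathcal Y\geq\frac{2d\deg E}{\operatorname{rk}E}.\]

Let $\omega$ be the relative dualizing sheaf and $E$ the Hodge bundle. Global generation of $\omega$ and Chow semistability are open conditions on the fibres. So by Theorem~\ref{thm:main}, the generic fibre has a semistable canonical cycle. Let $S$ be the disjoint union of resolutions of the irreducible components of $\mathcal X$, blown up so that the map to $\PP(E)$ is a morphism. The pull-back of $\cO(1)$ to $S$ is $H=\omega(-N)$, where $N$ is effective and supported on fibres. Both $\omega$ and $H$ are nef on fibres, so $\omega^2-H^2=N\cdot(\omega+H)\geq0$. Applying Bost's inequality to the push-forward of $[S]$ gives
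\[\deg_B(12\lambda-\delta)=\omega^2\geq H^2\geq\frac{4(g-1)}g\deg_B\lambda,\]
which is the claim.
\end{proof}

\begin{rmk}
In Corollary~\ref{cor:slope}, $4$-connected cannot be weakened to $3$-connected when $g\geq5$. Attach a general pencil of plane cubics, along three of its base points, to a fixed smooth curve of genus $g-3$. All fibres are $3$-connected, but $\deg\lambda=1$ and $\deg\delta=12-3=9>8+4/g$.
\end{rmk}

\end{document}
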